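\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Kl}{{\rm Kl}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Frob}{{\rm Frob}}
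\newcommand{\Tr}{{\rm Tr}}
\def\bar{\overline}

\begin{document}

\title[Newton slopes of twisted Kloosterman sheaves]
{Newton slopes of twisted Kloosterman sheaves for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11T23, 14F30, 14D24}

\begin{abstract}
Let $\Kl(\phi,\chi)$ be the Kloosterman sheaf of Heinloth, Ng\^o and Yun
attached to a split, simply connected, almost simple group over $\F_q$
and to a multiplicative character $\chi$ of its maximal torus. Suppose
that the characteristic $p$ is at least $11$ and prime to the order of
the Weyl group. When the order of $\chi$ divides $p-1$, we prove that the
Newton point of Frobenius is the same at all closed points and is given
by a formula of Stickelberger type.

For arbitrary $\chi$ we prove a Hodge--Stickelberger bound, and for
regular $\chi$ we decide when it is attained. Finally we determine the
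Newton point for all characters outside a proportion
$O([\F_q:\F_p]/p)$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Throughout, $G$ is a split, simply connected, almost simple group of rank
$r$ over $\F_q$, where $q=p^f$. Let $H$ be its dual group, regarded as a
split adjoint group over $\Z$. Fix a maximal torus $T$ of $H$ and a set of
positive roots. Let $\Lambda$ be the cocharacter lattice of $T$, let $W$
be the Weyl group and $h$ the Coxeter number, and let $\rho\in\Lambda$ be
half the sum of the positive coroots. Our standing hypothesis is
\begin{equation}\label{E:p}
p\geq 11\quad\mbox{and}\quad p\nmid |W|.
\end{equation}
For the exceptional groups this only says that $p\geq 11$. Fix a prime
$\ell\neq p$ and an isomorphism $\bar\Q_\ell\cong\bar\Q_p$. Let $\ord$ be
the valuation with $\ord\, p=1$, and let
$\omega:\F_q^*\to\bar\Q_p^*$ be a Teichm\"uller character.

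To an affine generic character $\phi$, and a character $\chi$ of the
$\F_q$-points of the maximal torus of $G$, Heinloth, Ng\^o and Yun
\cite{HNY} attach an $H$-local system $\Kl(\phi,\chi)$ on $\Gm$ over
$\F_q$. Its traces of Frobenius generalize the twisted Kloosterman sums
$$
\sum_{x_1\cdots x_n=x}\chi_1(x_1)\cdots\chi_n(x_n)\,
\psi(x_1+\cdots+x_n).
$$
Write $\Kl^V$ for the lisse sheaf given by a representation $V$ of $H$.
It is tame at $0$, and its semisimplified monodromy there is that of
\begin{equation}\label{E:tame}
\bigoplus_{\eta}\cL_{\chi\circ\eta}.
\end{equation}
Here $\eta$ runs over the weights of $V$, and $\cL_{\chi'}$ is the Kummer
sheaf with trace function $\chi'$. We use (\ref{E:tame}) to settle the
choice of convention between $\chi$ and $\chi^{-1}$. Define
$\theta\in\frac{1}{q-1}\Lambda$, modulo $\Lambda$, by
$\chi\circ\eta=\omega^{(q-1)\langle\eta,\theta\rangle}$. We call $\chi$
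{\em regular} if $\alpha(\theta)\notin\Z$ for every root $\alpha$.

For $v\in\Lambda\otimes\R$ let $v^+$ be its dominant $W$-conjugate. Write
$v\leq v'$ if $\langle\lambda,v\rangle\leq\langle\lambda,v'\rangle$ for
all dominant weights $\lambda$. Let $x$ be a closed point of $\Gm$ whose
residue field has $q_x$ elements. The semisimple part of the geometric
Frobenius $\Frob_x$ is conjugate to some $s\in T(\bar\Q_p)$. The {\em
Newton point} at $x$ is
$$
\nu_x:=(\ord\, s)^+/\ord\, q_x\in\Lambda\otimes\Q .
$$
The Newton slopes of $\Kl^V$ at $x$ are the numbers
$\langle\eta,\nu_x\rangle$. The problem treated here is to determine
$\nu_x$ in terms of $\chi$. With $\{\cdot\}$ the fractional part, put
\begin{equation}\label{E:R}
R(y):=\sum_{\alpha>0}\Bigl(\{\alpha(y)\}-\frac12\Bigr)\alpha^\vee,
\qquad
\HS(\chi):=\frac1f\sum_{j=0}^{f-1}R(p^j\theta)^+ .
\end{equation}
We call $\HS(\chi)$ the {\em Hodge--Stickelberger point} of $\chi$.

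\begin{theorem}\label{T:1}
If $\chi^{p-1}=1$, then $\nu_x=R(\theta)^+$ at every closed point $x$ of
$\Gm$.
\end{theorem}

\begin{theorem}\label{T:2}
Let $\chi$ be arbitrary.\\
a) We have $\nu_x\leq\HS(\chi)$ for every $x$.\\
b) Let $\chi$ be regular and let $x$ be any closed point. Then
$\nu_x=\HS(\chi)$ if and only if the vectors $R(p^j\theta)$, $j\geq0$,
lie in one closed Weyl chamber.\\
c) There is a constant $C_G$, depending only on the type of $G$, with the
following property. For all $\chi$ outside a proportion $C_Gf/p$ of the
characters, $\nu_x$ is independent of $x$ and lies within $C_G/p$ of
$\HS(\chi)$.
\end{theorem}

The exact value of $\nu_x$ in case c) is given in Theorem \ref{T:3}.

\begin{remark}
For ${\rm GL}_n$ and trivial $\chi$ the slopes were found by Dwork
\cite{Dw} and Sperber \cite{Sp}. Adolphson and Sperber studied twisted
Kloosterman sums in \cite{AS1}, and proved a bound of the kind in Theorem
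\ref{T:2}a for sums over tori in \cite{AS2}. Qin and Xu
\cite[Theorem 4.0.1]{QX} determined the slopes of hypergeometric sums
whose characters have order dividing $p-1$, which covers Theorem
\ref{T:1} in type $A$.

For a general group, V.~Lafforgue's estimate \cite{La1} gives
$\nu_x\leq\rho$. Theorem \ref{T:2}a refines this, since $R(y)^+\leq\rho$.
For trivial $\chi$, Xu and Zhu \cite{XZ} proved that $\nu_x=\rho$ at all
points for classical groups and $G_2$, and generically for the other
groups. Xu and Yi \cite{XY} extended the construction of Frobenius
structures in \cite{XZ} to $\theta$-connections and Airy connections. For
nontrivial $\chi$ we know of no earlier determination of $\nu_x$ beyond
the cases that reduce to hypergeometric sums.
\end{remark}

When the smallest slope occurs only once, it is the valuation of the
trace. Theorem \ref{T:1} therefore has the following consequence.

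\begin{corollary}
Suppose that $\chi^{p-1}=1$ and that no root vanishes on $R(\theta)$. Let
$V$ be irreducible with lowest weight $-\lambda$. Then
$\Tr(\Frob_x,\Kl^V)$ is nonzero for every $x$, and its valuation is
$-\langle\lambda,R(\theta)^+\rangle\,\ord\, q_x$.
\end{corollary}

\begin{remark}
a) If $\chi^2=1$, only the roots with $\alpha(\theta)\in\Z$ contribute to
$R(\theta)$. So $\nu_x$ is conjugate to half the sum of the positive
coroots of the centralizer of $\exp(2\pi i\theta)$ in $H$.

b) We do not treat the primes excluded by (\ref{E:p}). For the characters
not covered by Theorems \ref{T:1}, \ref{T:2}b and \ref{T:3} we obtain
only the inequality.
\end{remark}

Section \ref{S:2} attaches a connection to each pair consisting of an
alcove and a point in its closure. Section \ref{S:3} is the core of the
proof. It constructs a Frobenius matrix between two such connections, as
an explicit element of $T$ multiplied on both sides by matrices congruent
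to $1$. Section \ref{S:4} identifies one of the connections with the
crystalline companion of $\Kl(\phi,\chi)$. Theorems \ref{T:1} and
\ref{T:2}a,b are deduced in section \ref{S:5}, and generic characters are
treated in section \ref{S:6}.

\section{Alcoves and Bessel connections}\label{S:2}

Let $\ft\subset\fh$ be the Lie algebras of $T\subset H$ over $\Z_p$, and
let $L=\fh[t^{\pm1}]$. An affine root $a=\alpha+n$ is regarded as a
function on $\Lambda\otimes\R$. Its root vector in $L$ is $t^ne_\alpha$.

The {\em center} $b$ of an (open) alcove $\fa$ is the point where all
$r+1$ simple affine roots of $\fa$ take the value $1/h$. For the
fundamental alcove $b=\rho/h$, so $hb\in\Lambda$ in all cases. Give
$t^ne_\alpha$ the {\em height} $h(\alpha(b)+n)$, and give $t^n\ft$ the
height $hn$. This defines a grading $L=\bigoplus_k L_k$ depending on
$\fa$. We have $L_0=\ft$, and $L_1$ is spanned by the simple affine root
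vectors.

For the fundamental alcove let $X=te_0+e_1+\cdots+e_r$, where
$e_1,\ldots,e_r$ and $e_0$ are Chevalley vectors for the simple roots and
the lowest root. For any other alcove, $X=X(t)\in L_1$ denotes a conjugate
of this element under $N(T)(\Z[t^{\pm1}])$.

We use two standard facts, valid because $p\nmid|W|$ (see \cite{Ko},
\cite{De} and \cite{RLYG}). First, $X(1)$ is regular semisimple, both in
characteristic $0$ and modulo $p$. Second, the ring of $H$-invariant
polynomials on $\fh$ has $r$ homogeneous generators over $\Z_p$, which
remain generators modulo $p$ and restrict to generators of the
$W$-invariants on $\ft$. One of them, $J$, has degree $h$, and the others
have smaller degree.

Let $n_0=1,n_1,\ldots,n_r$ be the coefficients of the linear relation
among the roots of $e_0,\ldots,e_r$. Their sum is $h$. By $T$-invariance
the generators other than $J$ vanish on $L_1$, and
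\begin{equation}\label{E:J}
J(c_0te_0+c_1e_1+\cdots+c_re_r)=\gamma\, t\prod_i c_i^{n_i}.
\end{equation}
Here $\gamma\in\Z_p^*$, since $X(1)$ is not nilpotent modulo $p$. As $H$
is adjoint, two elements of $L_1$ with invertible coordinates and the same
value of $J$ are conjugate under $T$. These statements carry over to every
alcove.

Put $\partial=t\,d/dt$. We identify a connection $\partial+M$ with its
matrix $M$, and write $M^g=g^{-1}Mg+g^{-1}\partial g$ for its gauge
transform. Fix $\pi$ with $\pi^{p-1}=-p$, and fix compatible fractional
powers of $\pi$. A {\em pair} $(y,\fa)$ consists of an alcove $\fa$ and a
point $y\in\Lambda\otimes\Z_{(p)}$ in its closure. Its {\em Bessel
connection} is
$$
y+\pi X .
$$
For $y=0$ this is the connection of Frenkel and Gross \cite{FG}. Put
$R(y,\fa)=h(y-b)$. Translating a pair by $\mu\in\Lambda$ does not change
$R(y,\fa)$, and it transforms the connection by the gauge $t^\mu$.

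\begin{lemma}\label{L:R}
The vector $R(y,\fa)$ is $W$-conjugate to $R(y)$. They are equal if
$y\in\fa$.
\end{lemma}
\begin{proof}
The map $y\mapsto\sum_{\alpha>0}\alpha(y)\alpha^\vee$ commutes with $W$
and has trace $rh$, so it is multiplication by $h$. Hence
$R(y)=hy-\rho$ on the fundamental alcove. Away from the walls, both
vectors are invariant under $\Lambda$ and equivariant under $W$. This
gives the second assertion. In general $R(y)=R(y,\fa_1)$, where $\fa_1$
contains $y+\varepsilon\rho$ for small $\varepsilon>0$. The stabilizer of
$y$ in the affine Weyl group permutes transitively the alcoves adjacent to
$y$, and the first assertion follows.
\end{proof}

Let $z$ be a variable. An element of $H(\Z_p[t^{\pm1}][[z]])$ is {\em
homogeneous} if, in the adjoint representation, its coefficient of $z^k$
raises heights by $k$. Let $\cU_\fa$ be the group of homogeneous elements
whose constant term lies in $T(\Z_p)$ and is congruent to $1$ modulo $p$.
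It contains the elements
\begin{equation}\label{E:gens}
x_\alpha(cz^kt^n)\quad (k=h(\alpha(b)+n)>0),
\qquad (1+cz^{hn}t^n)^\mu\quad (n>0,\ \mu\in\Lambda),
\end{equation}
where $c\in\Z_p$ and $x_\alpha$ is the root subgroup. For $k\geq1$ and
$Z\in L_k$, some product of these is congruent to $1+z^kZ$ modulo
$z^{k+1}$. Thus each element of $\cU_\fa$ is its constant term times a
$z$-adically convergent product of elements (\ref{E:gens}).

Let $\cO$ be the ring of integers of $\C_p$. Let $H_1\subset H(\cO)$ be
the kernel of reduction modulo the maximal ideal.

\begin{lemma}\label{L:U}
Let $(y,\fa)$ be a pair, let $R=R(y,\fa)$, and let $g(z,t)\in\cU_\fa$.
Then $g(\pi,t)$ converges for $0<|t|<|\pi|^{-h}$. For $|t|=1$ we have
$$
g(\pi,t)\in H_1,\qquad \pi^Rg(\pi,t)\pi^{-R}\in H(\cO).
$$
The last element lies in $H_1$ if $y\in\fa$.
\end{lemma}
\begin{proof}
The monomials $z^kt^n$ in $g$ have $n=k/h+O(1)$. This gives the
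convergence, and the first inclusion is clear. Conjugation by $\pi^R$
turns $x_\alpha(c\pi^kt^n)$ into $x_\alpha(c\pi^{h\,a(y)}t^n)$, where
$a=\alpha+n$. Since $a$ is positive on $\fa$, we have $a(y)\geq0$, with
strict inequality if $y\in\fa$.
\end{proof}

\section{Frobenius matrices}\label{S:3}

We first descend a Bessel connection along $t\mapsto t^p$, in the manner
of the Frobenius antecedents of \cite{CD}. The result is a small
perturbation of another Bessel connection, and we then remove the
perturbation. Descent and rigidity are combined in a different setting in
\cite{EG}. Objects attached to a second pair $(y',\fa')$ carry a prime.

\subsection{Descent}

\begin{lemma}\label{L:descent}
Let $(y,\fa)$ and $(y',\fa')$ be pairs with $y=py'$ and
$\fa\subset p\fa'$. Put $\kappa=pR'-R=h(b-pb')\in\Lambda$. There are
$A\in\cU_\fa$ with constant term $1$, $\tau\in T(\Z_p)$, $c\in1+p\Z_p$ and
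$C_k\in L'_k$ such that
\begin{equation}\label{E:descent}
(y+zX)^{Az^\kappa\tau}=y-cz^pX'(t^p)+\sum_{k\geq2}z^{pk}C_k(t^p).
\end{equation}
\end{lemma}
\begin{proof}
Consider a matrix $y+\sum_{k\geq1}z^kB_k$ with $B_k\in L_k$. A gauge
congruent to $1+z^kZ$ modulo $z^{k+1}$ leaves $B_1,\ldots,B_{k-1}$
unchanged and adds $(\partial+\ad\, y)Z$ to $B_k$. The operator
$\partial+\ad\, y$ acts by $\alpha(y)+n$ on $t^ne_\alpha$ and by $n$ on
$t^n\ft$. As $y=py'$, these scalars are units exactly when $p\nmid n$. By
induction on $k$ we obtain $A$ such that $(y+zX)^A=y+B$, where $B$
involves only powers of $t^p$.

Since $b/p\in\fa'$, the vector $t^{pm}e_\alpha$ has positive height for
$\fa$ if and only if $t^me_\alpha$ has positive height for $\fa'$.
Moreover
$$
h(\alpha(b)+pm)=p\cdot h(\alpha(b')+m)+\alpha(\kappa).
$$
Therefore
\begin{equation}\label{E:shear}
\Ad(z^{-\kappa})B=\sum_{k\geq1}z^{pk}B'_k(t^p),\qquad B'_k\in L'_k .
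\end{equation}

To find $B'_1$ we reduce modulo $p$ and use the $p$-curvature
$$
\Psi(M)=(\partial+M)^p-(\partial+M).
$$
It is a section of the Lie algebra, and a gauge transformation conjugates
it. Hence $J(\Psi(M))$ is gauge invariant. Note that $y\equiv0\bmod p$.

On one side, $\Psi(zX)$ is a polynomial in $z$ with top term
$z^pX^{[p]}$. The identity $J(Y^{[p]})=J(Y)^p$ holds on $\ft$, hence for
all semisimple $Y$. So the coefficient of $z^{ph}$ in $J(\Psi(zX))$ is
$(\gamma t)^p=\gamma t^p$.

On the other side, $B$ commutes with $\partial$ modulo $p$, so
$\Psi(B)=B^{[p]}-B$. By (\ref{E:shear}) this is conjugate to
$-z^pB'_1(t^p)+O(z^{2p})$. So the same coefficient equals
$J(-B'_1(t^p))$.

We conclude that $J(-B'_1)\equiv\gamma t=J(X')\bmod p$. By (\ref{E:J})
the coordinates of $B'_1$ are units. As $p\nmid h$, we have
$J(-B'_1)=J(cX')$ for some $c\in1+p\Z_p$. Hence
$\Ad(\tau^{-1})B'_1=-cX'$ for some $\tau\in T(\Z_p)$.
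\end{proof}

\subsection{Removing the perturbation}

Fix a pair $(y,\fa)$ and put $D=\partial+\ad(y+zX)$. We consider
polynomials $E=\sum_kz^kE_{(k)}$ with $E_{(k)}\in L_k\otimes\Q_p$, and we
set
$$
w(E)=\min_k\Bigl(\ord\, E_{(k)}-\frac{k}{p-1}\Bigr).
$$
The same notation is used for polynomials with matrix coefficients. The
function $w$ is superadditive on brackets and on products.

\begin{lemma}\label{L:linear}
If $E$ has degrees in $[1,d]$, then $E=DZ$ for some $Z$ with degrees in
$[0,d]$ and $w(Z)\geq w(E)-\lfloor\log_pd\rfloor$.
\end{lemma}
\begin{proof}
It is enough to treat $E=z^kY$ with $Y\in L_k$ primitive. Because $X(1)$
is regular semisimple modulo $p$, the module $L_k$ is the direct sum of
$[X,L_{k-1}]$ and the kernel of $\ad X$. Let $S$ be the component of $Y$
in the kernel. It lies in the Cartan subalgebra centralizing $X$, so
$[R,S]\in[X,L_{k-1}]$. On $L_k$ we have
$\partial+\ad\, y=(k+\ad R)/h$. Hence
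$$
z^kY-D\Bigl(\frac hkz^kS\Bigr)=z^k\Bigl(Y-S-\frac1k[R,S]\Bigr)=z^k[X,Y_1]
$$
with $Y_1\in\frac1kL_{k-1}$. Subtracting $D(z^{k-1}Y_1)$ leaves an element
of $\frac1kz^{k-1}L_{k-1}$. This element is zero if $k=1$.

Repeating the step, we find $Z$ with $Z_{(j)}\in\frac{(j-1)!}{k!}L_j$ for
$1\leq j\leq k$ and $Z_{(0)}\in\frac1{k!}L_0$. At most $(k-j)/p^i+1$ of
the integers $j,\ldots,k$ are divisible by $p^i$. Thus
$$
\ord\frac{k!}{(j-1)!}\leq\frac{k-j}{p-1}+\lfloor\log_pk\rfloor .
$$
Together with $\ord\,k!\leq k/(p-1)$, this gives the bound.
\end{proof}

\begin{lemma}\label{L:perturb}
For $m\geq1$ let $E_m$ be a polynomial as above, with integral
coefficients and degrees in $[1,2m]$. There is $g\in\cU_\fa$ with
$g\equiv1\bmod p$ and
$$
\Bigl(y+zX+\sum_{m\geq1}p^mE_m\Bigr)^g=y+zX .
$$
\end{lemma}
\begin{proof}
Replace $p^m$ by $\epsilon^m$, where $\epsilon$ is a formal variable. Say
that a series $\sum_{m\geq1}\epsilon^mF_m$ has {\em type} $\beta$ if each
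$F_m$ has degree at most $2m$ and $w(F_m)\geq-\beta m$. The type is
preserved by sums, brackets and products. Define
$$
\beta_0=\frac2{p-1},\qquad
\beta_{n+1}=\beta_n+2^{-n}\Bigl(\Bigl\lfloor\frac{n+1}3\Bigr\rfloor
+\frac1{p-1}\Bigr).
$$
Since $p\geq11$, the limit of this sequence is
$$
\beta=\frac4{p-1}+\frac47\leq\frac{34}{35}.
$$

Suppose that the matrix has been brought to the form $y+zX+E$, where $E$
is divisible by $z\epsilon^{2^n}$ and has type $\beta_n$. This holds at
the start with $n=0$. Lemma \ref{L:linear} gives
$Z=\sum_{2^n\leq m<2^{n+1}}\epsilon^mZ_m$ with
$E+DZ\equiv0\bmod\epsilon^{2^{n+1}}$, such that $-DZ$ is the
corresponding truncation of $E$. In this range $2m<2^{n+2}$, so
$\lfloor\log_p2m\rfloor\leq\lfloor(n+1)/3\rfloor$. Consequently
\begin{equation}\label{E:Z}
w(Z_m)\geq-\beta_{n+1}m+\frac1{p-1}.
\end{equation}
The gauge $\exp Z$ replaces $E$ by
$$
\sum_{j\geq0}(-\ad Z)^j\Bigl(\frac E{j!}+\frac{DZ}{(j+1)!}\Bigr),
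$$
which is divisible by $z\epsilon^{2^{n+1}}$. As
$\ord\,(j+1)!\leq j/(p-1)$, inequality (\ref{E:Z}) shows that this series
has type $\beta_{n+1}$. For the same reason $\exp(\ad Z)-1$ has type
$\beta_{n+1}$.

The product of all these gauges is $1+\sum_{m\geq1}\epsilon^mg_m$, where
the sum has type $\beta$. It transforms the original matrix into $y+zX$.
The coefficients of $p^mg_m$ lie in $\Q_p$ and have valuation at least
$(1-\beta)m>0$. So we may put $\epsilon=p$, and we obtain an element of
$\cU_\fa$ congruent to $1$ modulo $p$.
\end{proof}

We say that $(y',\fa')$ is an {\em antecedent} of $(y,\fa)$ if
$y+\mu=py'$ and $\fa+\mu\subset p\fa'$ for some $\mu\in\Lambda$.

\begin{proposition}\label{P:Frob}
Let $(y',\fa')$ be an antecedent of $(y,\fa)$. There are $A\in\cU_\fa$,
$\tau\in T(\Z_p)$ and $g\in\cU_{\fa'}$, with $g\equiv1\bmod p$, such that
\begin{equation}\label{E:phi}
\varphi(t)=A(\pi,t)\;t^\mu\tau\,\pi^{pR'-R}\;g(\pi,t^p)
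\end{equation}
satisfies
$$
(y+\pi X(t))^{\varphi}=p\,(y'+\pi X'(t^p)).
$$
The matrix $\varphi$ converges for $0<|t|<|\pi|^{-h/p}$.
\end{proposition}
\begin{proof}
After the gauge $t^\mu$ we may assume that $\mu=0$. Put $z=\pi$ in
(\ref{E:descent}) and use $\pi^{pk}=(-p)^k\pi^k$. The right side becomes
$pM(t^p)$, where $M$ is the value at $z=\pi$ of
$$
y'+zX'+(c-1)zX'+\sum_{k\geq2}(-1)^kp^{k-1}z^kC_k .
$$
Lemma \ref{L:perturb} applies to this matrix and supplies $g$. The
convergence follows from Lemma \ref{L:U}.
\end{proof}

\section{The crystalline companion}\label{S:4}

We now show that a Bessel connection underlies the $p$-adic companion of
$\Kl(\phi,\chi)$. The passage from local monodromy to an algebraic
connection follows the strategy of \cite{XY}. For rigidity statements
closely related to the last step, see also \cite{HJ}. We rely on the
following results. Let $I_\infty$ denote the inertia group at $\infty$.

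\begin{enumerate}
\item[(A)] The sheaves $\Kl^V$ are pure for irreducible $V$, and the
Frobenius classes are the Satake parameters of a cuspidal eigenform. For
the adjoint representation, the Swan conductor at $\infty$ is $r$ and
there are no nonzero $I_\infty$-invariants \cite[Theorems 1 and 2]{HNY}.

\item[(B)] An $\ell$-adic $H$-local system on a curve over $\F_q$, whose
monodromy group has semisimple identity component, has a companion. This
is a tensor functor from representations of $H$ to overconvergent
$F$-isocrystals, with the same characteristic polynomials of Frobenius
\cite[\S7]{Dr}. In each representation the two have the same
semisimplified local monodromy (\cite{Ab}; see also \cite{XY}).

\item[(C)] The restriction of an overconvergent $F$-isocrystal to the
Robba ring at a boundary point is quasi-unipotent. Quasi-unipotent
connections form a tensor category equivalent to the category of
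representations of $I\times\Ga$, where the inertia group $I$ acts through
finite quotients \cite{An}.

\item[(D)] Let $p\nmid|W|$. Consider an $H$-valued local parameter whose
adjoint representation has Swan conductor $r$ and no inertia invariants.
Up to conjugacy, the image of inertia lies in $N(T)$, its wild subgroup
lies in $T$, its tame quotient has order $h$ and is generated by a Coxeter
element, and its second lower ramification group is trivial
(\cite[Proposition 5.6]{GR}; compare \cite[Corollary 2.15]{HNY}).
\end{enumerate}

The description (\ref{E:tame}) is an instance of local--global
compatibility. At $0$ the eigenform transforms under an Iwahori subgroup
by $\chi$, so its local component is a subquotient of a principal series
whose inducing character extends $\chi$. By \cite{GL}, the parameter of
\cite{La2} then has the stated monodromy at $0$. That parameter has the
same traces of Frobenius as $\Kl(\phi,\chi)$ in every representation.

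By purity, the geometric monodromy group of $\Kl(\phi,\chi)$ has
semisimple identity component. Its centralizer in $H$ is finite by (A), so
its normalizer has the same identity component. Hence (B) applies. Let
$\cE$ be the companion. It is an $H$-bundle with connection on an annulus
$1-\varepsilon<|t|<1+\varepsilon$ over a finite extension of $\Q_p$, with
a Frobenius structure for $t\mapsto t^q$. We enlarge the coefficient field
whenever needed.

Extending $\F_q$, or pulling back by a multiplicative translation of
$\Gm$, changes neither $\theta$ nor the set of Newton points. We allow
both operations.

\begin{lemma}\label{L:infty}
After such operations, $\cE$ is isomorphic to $b+\pi X$ over the Robba
ring at $\infty$.
\end{lemma}
\begin{proof}
The connections $b+\pi X$ for different alcoves are gauge equivalent, so
take the fundamental alcove. On the cover $u^h=t$, the gauge $u^{-\rho}$
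turns $b+\pi X$ into $d+\pi hX(1)\,du$. Let $I'\subset I_\infty$ be the
inertia group of this cover.

By (A), (B) and (D), the monodromy of $\cE$ maps $I'$ nontrivially to the
$p$-torsion of $T$, with breaks at most $1$. Characters of $I'$ of order
dividing $p$ and break at most $1$ correspond to the Dwork connections
$d+\pi c\,du$, where $c\in W(\bar\F_p)$ is taken modulo $p$. So on the
cover $\cE$ is $d+\pi\xi\,du$, with $\xi\in\Lambda\otimes W(\bar\F_p)$
well defined and nonzero modulo $p$.

Invariance under the deck group shows that $\xi\bmod p$ is an eigenvector
of a Coxeter element, with a primitive $h$-th root of unity as eigenvalue.
As $p\nmid h$, we can choose $\xi$ itself to be such an eigenvector. The
generating invariants of degree less than $h$ then vanish on $\xi$, and so
$J(\xi)$ is a unit. Hence $\xi$ is conjugate to $cX(1)$ for some
$c\in W(\bar\F_p)^*$. A translation multiplies $c$ by an arbitrary
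Teichm\"uller unit, and only $c\bmod p$ matters. Thus we may assume that
$c=h$.

The two monodromy homomorphisms now agree on $I'$, after conjugation. The
centralizer of the image of $I'$ is $T$, because $\xi\bmod p$ is regular
and $p\nmid|W|$. So they differ by a cocycle of the cyclic group
$I_\infty/I'$ with values in $T$. A generator acts on $T$ by a Coxeter
element $\sigma$, and $1-\sigma$ is surjective on $T$. The cocycle is
therefore a coboundary. The factor $\Ga$ acts trivially on both sides,
since the adjoint representation has no inertia invariants. Now apply (C).
\end{proof}

\begin{proposition}\label{P:companion}
Let $(y,\fa)$ be a pair with $y\equiv\theta\bmod\Lambda$. After the
operations of Lemma \ref{L:infty}, the connection underlying $\cE$ is
isomorphic to $y+\pi X$. Its automorphism group is finite.
\end{proposition}
\begin{proof}
In this proof scalars are extended to $\bar\Q_p$. By (\ref{E:tame}), (B)
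and (C), over the Robba ring at $0$ the connection is isomorphic to
$y+N$. Here $N$ is a nilpotent element of the reductive Lie algebra
spanned by $\ft$ and the affine root vectors with $a(y)=0$. The affine
roots that vanish at $y$ and are positive on $\fa$ form a positive system
for this algebra. So we may take $N\in L_{>0}$.

Glue $\cE$ to the model $y+N$ on $|t|<1$, and to the model $b+\pi X$ on
$|t|>1$. This gives an $H$-bundle with meromorphic connection on the
analytic projective line, which is algebraic by GAGA. Its restriction to
$\Gm$ is trivial as a bundle. Let $M\in L$ be the matrix of the
connection. There are $\gamma_0\in H(\bar\Q_p((t)))$ and
$\gamma_\infty\in H(\bar\Q_p((1/t)))$ with
$$
M^{\gamma_0}=y+N,\qquad M^{\gamma_\infty}=b+\pi X .
$$

Let $I^+$ and $I^-$ be the Iwahori subgroups at $0$ and $\infty$ that
correspond to $L_{\geq0}$ and $L_{\leq0}$. By the Birkhoff decomposition,
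a change of trivialization over $\Gm$ makes $\gamma_0\in I^+$ and
$\gamma_\infty\in nI^-$, with $n\in N(T)(\bar\Q_p[t^{\pm1}])$. Then
$$
M\in y+L_{>0},\qquad M^n\in Y+L_{\leq0},
$$
where $Y\in L_1$ is $T$-conjugate to $\pi X$.

Every simple affine root occurs in $Y$, so its image under $n$ occurs in
$M$ and is positive. Hence $n$ stabilizes $\fa$ and preserves heights. It
follows that $M=y+\Ad(n)Y$. Finally $J(\Ad(n)Y)=J(\pi X)$, so a constant
gauge in $T$ brings $M$ to $y+\pi X$.

The automorphism group embeds in the centralizer of the monodromy at
$\infty$, which is finite by (A) and (B).
\end{proof}

\section{Newton points}\label{S:5}

Every pair $(y,\fa)$ has an antecedent, unique modulo $\Lambda$. Indeed,
choose $\mu$ with $(y+\mu)/p\in\Lambda\otimes\Z_{(p)}$, and let $\fa'$ be
the alcove containing $(\fa+\mu)/p$. Modulo $\Lambda$ there are finitely
many pairs with $(q-1)y\in\Lambda$. So there is a periodic sequence of
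pairs $(y_j,\fa_j)$, each an antecedent of the one before, with
$y_0\equiv\theta$. The classes of the $y_j$ run backwards through the
orbit $\{p^j\theta\}$. Put $R_j=R(y_j,\fa_j)$.

Let $\varphi_j$ be the matrix (\ref{E:phi}) for the pairs with indices $j$
and $j+1$. If $m$ is a multiple of the period, then
\begin{equation}\label{E:Phi}
\Phi_m(t)=\varphi_0(t)\varphi_1(t^p)\cdots\varphi_{m-1}(t^{p^{m-1}})
\end{equation}
is a Frobenius structure on $y_0+\pi X$ for $t\mapsto t^{p^m}$.

By Proposition \ref{P:companion}, it differs from the Frobenius structure
of $\cE$ over $\F_{p^m}$ by an element $\delta$ of a finite group, once
$\cE$ is defined over that field. Frobenius acts on this group by an
automorphism $\iota$. The $n$-th iterates of the two structures differ by
$\delta\,\iota(\delta)\cdots\iota^{n-1}(\delta)$, which is $1$ for
suitably divisible $n$. Thus for $m$ sufficiently divisible,
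$x\in\F_{p^m}^*$ and $\hat x$ its Teichm\"uller lift, {\em the eigenvalues
of $\Phi_m(\hat x)$ in any representation have valuations
$m\langle\eta,\nu_x\rangle$}.

\begin{lemma}\label{L:product}
Let $\Phi=\prod_jk_j\pi^{(p-1)v_j}k'_j$ be a finite product with
$v_j\in\Lambda\otimes\Q$ and $k_j,k'_j\in H(\cO)$. Let $\nu$ be the
dominant valuation of its semisimple part. Then $\nu\leq\sum_jv_j^+$. If
all $k_j$ and $k'_j$ lie in $T(\cO)H_1$, then equality holds if and only
if the $v_j$ lie in one closed Weyl chamber.
\end{lemma}
\begin{proof}
Let $V$ be the Weyl module with lowest weight $-\lambda$. On $V$, the
matrix $\pi^{(p-1)v_j}$ is a scalar of valuation
$-\langle\lambda,v_j^+\rangle$ times an integral matrix. The reduction of
that matrix is the projection onto the weights that minimize
$\langle\cdot,v_j\rangle$. The least valuation of an eigenvalue of $\Phi$
is $-\langle\lambda,\nu\rangle$. This proves the inequality. Equality
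holds for $\lambda$ exactly when the reduction of the normalized product
is not nilpotent.

Under the extra hypothesis this reduction is diagonal. It is nonzero
exactly when one weight minimizes all the $\langle\cdot,v_j\rangle$, and
such a weight can be taken extremal. If the $v_j$ lie in one chamber, it
exists for every $\lambda$. If it exists for a regular $\lambda$, it
determines a chamber containing all the $v_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Here $\mu=(p-1)\theta$ lies in $\Lambda$. Take any alcove $\fa$ adjacent
to $\theta$. By convexity,
$$
(\fa+\mu)/p=\theta+(\fa-\theta)/p\subset\fa .
$$
So $(\theta,\fa)$ is its own antecedent, and we use the constant sequence.
By (\ref{E:phi}) and Lemma \ref{L:U}, every factor of $\Phi_m(\hat x)$
lies in $H_1T(\cO)\,\pi^{(p-1)R}H_1$, where $R=R(\theta,\fa)$. Lemma
\ref{L:product} gives $\nu_x=R^+$, and Lemma \ref{L:R} finishes the proof.
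\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}a,b]
Replacing each $\varphi_j$ in (\ref{E:Phi}) by
$\pi^{R_j}\varphi_j\pi^{-R_{j+1}}$ only conjugates $\Phi_m$. By
(\ref{E:phi}) the new factor is
$$
\bigl(\pi^{R_j}A_j\pi^{-R_j}\bigr)\;t^{\mu_j}\tau_j\;\pi^{(p-1)R_{j+1}}\;
\bigl(\pi^{R_{j+1}}g_j\pi^{-R_{j+1}}\bigr).
$$
For $|t|=1$, Lemma \ref{L:U} puts the two outer terms in $H(\cO)$, and in
$H_1$ when $\chi$ is regular. Both assertions now follow from Lemmas
\ref{L:product} and \ref{L:R}.
\end{proof}

\section{Newton point for a generic character}\label{S:6}

When the $R_j$ lie in different chambers, the first nonzero terms of the
matrices $A_j$ affect the slopes. As in the work of H.~J. Zhu on
one-variable sums \cite{Zh}, we control these terms by a nonzero
polynomial that does not depend on $p$.

Let $V$ be a Weyl module for $H$ over $\Z$. Its extremal weights are the
$W$-conjugates of its lowest weight, and their weight spaces have rank
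one. The $(\eta,\eta')$ entry of a matrix means its component from the
weight $\eta'$ to the weight $\eta$. The gallery argument in the next
proof is the one used for Coxeter varieties in \cite{Lu}.

\begin{lemma}\label{L:nonzero}
For any two extremal weights $\eta$ and $\eta'$, the $(\eta,\eta')$ entry
of $\exp(zX(1))$ is a nonzero power series in $z$.
\end{lemma}
\begin{proof}
We may take the fundamental alcove and work over $\C$. Write $X$ for
$X(1)$, and let $T'$ be the maximal torus centralizing it. Put
$\zeta=e^{2\pi i/h}$ and $\sigma=\zeta^\rho$, so that
$\Ad(\sigma)X=\zeta X$. Choose $c\in\C$ with
${\rm Re}\,\alpha(cX)\neq0$ for all roots $\alpha$ of $T'$. Let $B'$ be
the Borel subgroup whose roots are those with ${\rm Re}\,\alpha(cX)>0$.

The $rh$ roots of $T'$ fall into $r$ orbits under $\sigma$. On each orbit
the numbers $\alpha(cX)$ form a regular $h$-gon. Hence $\sigma$ makes
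exactly $r$ positive roots negative. It has no fixed vector in the Lie
algebra of $T'$, because its fixed algebra is $\ft$ and no nonzero element
of $\ft$ commutes with $X$. So the relative position of $B'$ and
$\sigma B'\sigma^{-1}$ is a product $s_1\cdots s_r$ of all the simple
reflections.

Let $B$ be a Borel subgroup containing $T$. It is normalized by $\sigma$,
so it has the same relative position $v\in W$ with $B'$ and with
$\sigma B'\sigma^{-1}$. Follow the gallery of type $(s_1,\ldots,s_r)$
between these two groups. At step $i$ the position relative to $B$ is
either unchanged or multiplied by $s_i$. No nonempty subword of
$s_1\cdots s_r$ is trivial, so the position never changes. This forces
$vs_i<v$ for all $i$. Thus $B$ is opposite to $B'$. Replacing $c$ by $-c$,
we see that $B$ is also opposite to the Borel subgroup given by the
negative roots of $T'$.

It follows that a vector of weight $\eta'$ has nonzero projection on the
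highest weight line for $(B',T')$, and that this line has nonzero
$\eta$-component. So the entry of $\exp(scX)$ has a nonzero dominant
exponential term as $s\to+\infty$.
\end{proof}

Fix an alcove $\fa$, regard $R$ as a variable, and put $y=b+R/h$. The
induction that opens the proof of Lemma \ref{L:descent} gives a unique
homogeneous $Y_\fa=1+O(z)$ with
$$
(y+zX)^{Y_\fa}=y .
$$
Its coefficients are rational functions of $R$ over $\Q$. Their
denominators are products of linear forms $k+\alpha(R)$ with $k\geq1$. At
$R=0$ we have $Y_\fa=\exp(-hzX)$. By Lemma \ref{L:nonzero}, the entry of
$Y_\fa$ at two extremal weights $\eta,\eta'$ is therefore nonzero. Let
$d_\fa(\eta,\eta')$ be its order in $z$. Its leading coefficient is a
power of $t$ times a nonzero rational function of $R$.

Let $\lambda_1,\ldots,\lambda_r$ be positive multiples of the fundamental
weights that are weights of $H$. We let $V$ run over the Weyl modules with
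lowest weights $-\lambda_i$, and $\fa$ over the finitely many alcoves
modulo $\Lambda$. Let $d$ be the largest of the integers
$d_\fa(\eta,\eta')$. Write each of the rational functions above as a
quotient of polynomials with integer coefficients. Let $P(R)$ be the
product of all these numerators and denominators, and of the forms
$k+\alpha(R)$ with $1\leq k\leq d$. Put $C=2d+h+2$. The nonzero polynomial
$P$ and the integers $d_\fa(\eta,\eta')$ and $C$ depend only on the type
of $G$.

Call $\chi$ {\em generic} if it is regular, $p>C$, and for all $j$ and all
roots $\alpha$
\begin{equation}\label{E:generic}
|\alpha(R_j)|\geq C/p,\qquad P(R_j)\not\equiv0\bmod p .
\end{equation}

\begin{theorem}\label{T:3}
Let $\chi$ be generic, and let $\lambda$ be one of
$\lambda_1,\ldots,\lambda_r$. Let $\eta_j$ be the $W$-conjugate of
$-\lambda$ that minimizes $\langle\cdot,R_j\rangle$. Then for every closed
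point $x$,
$$
\langle\lambda,\nu_x\rangle=\langle\lambda,\HS(\chi)\rangle
-\frac1{f(p-1)}\sum_{j=0}^{f-1}
\Bigl(d_{\fa_j}(\eta_j,\eta_{j+1})
+\langle\eta_j-\eta_{j+1},R_j\rangle\Bigr).
$$
\end{theorem}
\begin{proof}
In this proof valuations are normalized so that $\pi$ has valuation $1$.
Write $d_j=d_{\fa_j}(\eta_j,\eta_{j+1})$ and $\kappa_j=pR_{j+1}-R_j$. As
$\chi$ is regular, these data have period $f$.

By (\ref{E:generic}), the operator $\partial+\ad\,y_j$ is invertible on
$L_k$ for $1\leq k\leq d$. So the construction of $A_j$ removes all terms
of degrees $1,\ldots,d$. By uniqueness, $A_j$ is congruent modulo
$z^{d+1}$ to the value of $Y_{\fa_j}$ at $R_j$. Using (\ref{E:generic})
again, the $(\eta_j,\eta_{j+1})$ entry of $A_j(\pi,t)$ has valuation
exactly $d_j$ whenever $|t|=1$.

We have $|\alpha(R_j)|<h$. Hence $\alpha(\kappa_j)$ has the sign of
$\alpha(R_{j+1})$, and $|\alpha(\kappa_j)|>2d$. Also
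$g_j\equiv1\bmod\pi^{p-1}$ and $p-1>2d$. Thus on $V$, for $|t|=1$,
$$
M_j:=\pi^{-\langle\eta_{j+1},\kappa_j\rangle}\varphi_j(t)
=u_j\,A_j(\pi,t)\,\Pi_{j+1}+O(\pi^{2d+1}),
$$
where $u_j$ is a unit and $\Pi_{j+1}$ is the projection on the weight
$\eta_{j+1}$.

Let $K_j$ be the set of nonzero vectors $v$ whose $\eta_j$-coordinate has
valuation at most $d$ more than the least valuation of a coordinate of
$v$. The last display shows that $M_j$ maps $K_{j+1}$ into $K_j$. It also
shows that the valuation of the $\eta_j$-coordinate of $M_jv$ is that of
the $\eta_{j+1}$-coordinate of $v$ plus $d_j$. Since $K_0$ spans $V$,
iteration shows that the least valuation of an eigenvalue of
$\Phi_m(\hat x)$ is
$$
\sum_{j=0}^{m-1}\bigl(\langle\eta_{j+1},\kappa_j\rangle+d_j\bigr)
=(p-1)\sum_{j=0}^{m-1}\langle\eta_j,R_j\rangle
+\sum_{j=0}^{m-1}\bigl(d_j+\langle\eta_j-\eta_{j+1},R_j\rangle\bigr).
$$
This number equals $-m(p-1)\langle\lambda,\nu_x\rangle$. Since
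$\langle\eta_j,R_j\rangle=-\langle\lambda,R_j^+\rangle$, the formula
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}c]
The terms of the sum in Theorem \ref{T:3} are bounded in terms of the type
of $G$. So it remains to count the characters that are not generic. By
enlarging $C_G$ we may assume that $p>C$ and that $P\not\equiv0\bmod p$.

Multiplication by $p$ permutes $\frac1{q-1}\Lambda/\Lambda$, so it is
enough to bound the failures for one value of $j$. On each of finitely
many alcoves we have $R(\theta)=h(\theta-b)$. The non-regular $\theta$,
and those that violate the first condition in (\ref{E:generic}), lie
within $O(1/p)$ of finitely many hyperplanes. Those that violate the
second condition have $(q-1)\theta$ in one of $O(p^{r-1})$ classes modulo
$p\Lambda$. Each of these sets has $O(q^r/p)$ elements, out of $(q-1)^r$.
Summing over the $f$ values of $j$ gives the result.
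\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} T. Abe, {\em Langlands correspondence for isocrystals and the
existence of crystalline companions for curves}, J. Amer. Math. Soc. 31
(2018).

\bibitem{AS1} A. Adolphson and S. Sperber, {\em Twisted Kloosterman sums
and $p$-adic Bessel functions, II}, Amer. J. Math. 109 (1987).

\bibitem{AS2} A. Adolphson and S. Sperber, {\em Twisted exponential sums
and Newton polyhedra}, J. Reine Angew. Math. 443 (1993).

\bibitem{An} Y. Andr\'e, {\em Filtrations de type Hasse--Arf et monodromie
$p$-adique}, Invent. Math. 148 (2002).

\bibitem{CD} G. Christol and B. Dwork, {\em Modules diff\'erentiels sur
des couronnes}, Ann. Inst. Fourier 44 (1994).

\bibitem{De} M. Demazure, {\em Invariants sym\'etriques entiers des
groupes de Weyl et torsion}, Invent. Math. 21 (1973).

\bibitem{Dr} V. Drinfeld, {\em On the pro-semisimple completion of the
fundamental group of a smooth variety over a finite field}, Adv. Math. 327
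(2018).

\bibitem{Dw} B. Dwork, {\em Bessel functions as $p$-adic functions of the
argument}, Duke Math. J. 41 (1974).

\bibitem{EG} H. Esnault and M. Groechenig, {\em Rigid connections and
$F$-isocrystals}, Acta Math. 225 (2020).

\bibitem{FG} E. Frenkel and B. Gross, {\em A rigid irregular connection on
the projective line}, Ann. of Math. 170 (2009).

\bibitem{GL} A. Genestier and V. Lafforgue, {\em Chtoucas restreints pour
les groupes r\'eductifs et param\'etrisation de Langlands locale},
arXiv:1709.00978.

\bibitem{GR} B. Gross and M. Reeder, {\em Arithmetic invariants of
discrete Langlands parameters}, Duke Math. J. 154 (2010).

\bibitem{HNY} J. Heinloth, B.-C. Ng\^o and Z. Yun, {\em Kloosterman
sheaves for reductive groups}, Ann. of Math. 177 (2013).

\bibitem{HJ} A. Hohl and K. Jakob, {\em Stokes phenomenon of Kloosterman
and Airy connections}, preprint, 2024.

\bibitem{Ko} B. Kostant, {\em The principal three-dimensional subgroup and
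the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81
(1959).

\bibitem{La1} V. Lafforgue, {\em Estim\'ees pour les valuations
$p$-adiques des valeurs propres des op\'erateurs de Hecke}, Bull. Soc.
Math. France 139 (2011).

\bibitem{La2} V. Lafforgue, {\em Chtoucas pour les groupes r\'eductifs et
param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018).

\bibitem{Lu} G. Lusztig, {\em Coxeter orbits and eigenspaces of
Frobenius}, Invent. Math. 38 (1976).

\bibitem{QX} Y. Qin and D. Xu, {\em Irregular Hodge filtration of
hypergeometric differential equations}, arXiv:2308.05138.

\bibitem{RLYG} M. Reeder, P. Levy, J.-K. Yu and B. Gross, {\em Gradings of
positive rank on simple Lie algebras}, Transform. Groups 17 (2012).

\bibitem{Sp} S. Sperber, {\em Congruence properties of the
hyperkloosterman sum}, Compositio Math. 40 (1980).

\bibitem{XY} D. Xu and L. Yi, {\em Frobenius structure on rigid
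connections and arithmetic applications}, arXiv:2603.09252.

\bibitem{XZ} D. Xu and X. Zhu, {\em Bessel $F$-isocrystals for reductive
groups}, Invent. Math. 227 (2022).

\bibitem{Zh} H. J. Zhu, {\em $p$-adic variation of $L$ functions of one
variable exponential sums, I}, Amer. J. Math. 125 (2003).

\end{thebibliography}

\end{document}
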